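\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SL}{\mathrm{SL}(2,\mathbb{C})}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Xcal}{\mathcal{X}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\title{Holes in the $A$-polynomial curve of a knot:\\ periodic knots and the canonical component}
\author{Claude}
\date{Autonomous unpublished manuscript}

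\begin{document}
\maketitle

\begin{abstract}
All but finitely many points on the curve defined by the $A$-polynomial of a knot are the peripheral eigenvalues of an $\SL$-representation of the knot group. Cooper and Long called the remaining points holes and asked whether they exist. We show that they do, even on the component of the curve that carries the complete hyperbolic structure. For an explicit family of hyperbolic alternating knots, we give a closed formula for points $(1,L)$ of the curve at which $L+L^{-1}$ is not an algebraic integer. We also show that the number of holes on the canonical component can be arbitrarily large.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The $A$-polynomial curve and its holes}

Let $K\subset S^3$ be a knot with group $\pi_K$, meridian $\mu$ and preferred longitude $\lambda$. For a representation $\rho:\pi_K\to\SL$ the matrices $\rho(\mu)$ and $\rho(\lambda)$ have a common eigenvector, and hence a pair of eigenvalues $(M,L)$. We write $E(K)\subset(\C^*)^2$ for the set of all such pairs. Its Zariski closure has dimension one. The one-dimensional part $\Acal(K)$ of this closure is the zero set of the \emph{$A$-polynomial} $A_K(M,L)$ \cite{CCGLS}, where we keep the factor $L-1$ of abelian representations.

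The set $\Acal(K)\setminus E(K)$ is finite, and its points are called \emph{holes}. They matter whenever one wants to obtain a representation, for instance of a Dehn filling, from a zero of $A_K$. A hole forces the knot exterior to contain a closed essential surface, so small knots have none. In particular, for a small knot every non-zero root of $A_K(1,L)$ is $\pm1$ \cite{CCGLS}. Cooper and Long raised the question of whether holes occur at all \cite{CL96,CL98}.

The word is also used in a weaker sense, for an ideal point of a curve of characters at which the peripheral traces remain finite, or for the image of such a point. Tillmann \cite[\S2.6]{Til} refers to examples in this sense. Chesebro \cite{Che} proved that the canonical component has such an ideal point whenever the holonomy has a non-integral trace, and Reid--Rouse \cite{RR} found infinitely many knots with a non-integral trace. This argument does not locate the limiting pair $(M,L)$, which may still be attained by another representation. On the other hand, some large knots have no such ideal point \cite{CKT}. We are not aware of a published example of a knot in $S^3$ with $\Acal(K)\not\subset E(K)$.

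\subsection{Main results}

When $K$ is hyperbolic, we lift the holonomy to $\SL$ so that $\mu$ has trace $2$. Its character lies on a unique irreducible component $\Xcal_0(K)$ of the character variety, and this \emph{canonical component} is a curve \cite{Thu,Por}. Repeating the definition of $\Acal(K)$ with only those representations whose characters lie in $\Xcal_0(K)$, we obtain the \emph{canonical curve} $\Acal_0(K)\subset\Acal(K)$.

Throughout the paper, $p,q,n\geq3$ are odd integers, and $p$ and $q$ are coprime. We consider the knot $K(p,q,n)$ obtained by stacking $n$ copies of the $(p,q,1)$-pretzel tangle around a circle. It is a hyperbolic alternating knot with $n(p+q+1)$ crossings. We prove the following.

\begin{itemize}
\item Every $K(p,q,n)$ has holes $(1,L)$, given by a closed formula, for which $L+L^{-1}$ is not an algebraic integer (Theorem~\ref{thm:holes}).
\item For fixed $p,q$ and all sufficiently large $n$, the canonical curve of $K(p,q,n)$ contains at least $(q-1)/2$ such holes (Theorem~\ref{thm:canonical}).
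\end{itemize}

For instance, $A_K(1,L)$ is divisible by $64L^2+7L+64$ when $K=K(3,5,3)$. The limiting eigenvalue of a boundary slope at an ideal point where some peripheral trace has a pole is always a root of unity \cite{CCGLS}. Our examples show that nothing of this kind holds at the other ideal points, even on the canonical component.

We start from a parabolic representation of the tangle group in which the four boundary meridians commute. It comes from two torus knots, as do the parabolic representations of Montesinos knots studied by Paoluzzi--Porti \cite{PP13}. We deform it one column at a time, keeping diagonal the element shared by the columns; a normalization of this type is used by Chen \cite{Chen} for pretzel knots. We then rescale the deformation. The boundary meridians tend to the identity, while the longitude retains a non-trivial limit. Ideal points associated with Conway spheres are also studied in \cite{PP12,Wang}; there the detected surface is the punctured sphere itself.

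Section~\ref{sec:knots} describes the knots and their symmetric representations. Section~\ref{sec:deform} constructs the deformation and computes its limit. The two theorems are stated and proved in Section~\ref{sec:holes}.

\section{Periodic knots from pretzel tangles}\label{sec:knots}

We begin with a criterion for holes and a presentation of the knot groups to which it will be applied.

\subsection{Eigenvalues and irreducible pairs}

\begin{proposition}\label{prop:criterion}
Suppose that a sequence of representations of $\pi_K$ has eigenvalue pairs converging to $(1,L)$ with $L\neq0,\pm1$. Then $(1,L)$ and $(1,L^{-1})$ are holes. If $K$ is hyperbolic and the characters lie in $\Xcal_0(K)$, then both holes lie on $\Acal_0(K)$.
\end{proposition}

\begin{proof}
If $\rho$ had the eigenvalue pair $(1,L)$, then $\rho(\lambda)$ would have distinct eigenvalues. The matrix $\rho(\mu)$ commutes with it, so it would be diagonalizable with eigenvalue $1$, that is, $\rho(\mu)=I$. As $\mu$ normally generates $\pi_K$, this gives $L=1$, a contradiction. Thus $(1,L)\notin E(K)$.

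It follows that $(1,L)$ is a non-isolated point of the Zariski closure of $E(K)$, so it lies on $\Acal(K)$. Under the second hypothesis it lies on $\Acal_0(K)$ for the same reason. Finally, the peripheral matrices are simultaneously diagonalizable for all late terms of the sequence, and the other eigenvector gives the limit $(1,L^{-1})$.
\end{proof}

A pair of $2\times2$ matrices is \emph{irreducible} if it has no common eigenvector. We use the following standard facts.
\begin{itemize}
\item[(P1)] A pair $(P,Q)$ is irreducible if and only if $\det(PQ-QP)\neq0$. If $P,Q\in\SL$ have the same trace $X$ and $t=\tr(PQ^{-1})$, this condition reads $(t-2)(t+2-X^2)\neq0$.
\item[(P2)] The map $\SL^2\to\C^3$, $(P,Q)\mapsto(\tr P,\tr Q,\tr PQ)$, is surjective. It is a submersion at an irreducible pair, and the fiber through such a pair is its conjugacy class.
\item[(P3)] If $(P,Q)$ is irreducible, then a non-zero solution of $zP=P'z$, $zQ=Q'z$ is invertible and unique up to a scalar.
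\end{itemize}
The linear system in (P3) has rank $3$ whenever it has a non-zero solution. Hence, in a continuous, holomorphic or algebraic family of such systems, the solution can be chosen locally in the same class.

\subsection{Knot groups}

A \emph{column} of length $k=2r+1$ is the two-strand braid with $k$ equal crossings, drawn vertically. We choose the handedness and the Wirtinger generators so that, going down through one crossing, a pair $(x,y)$ becomes $(xyx^{-1},x)$. If $(x,y)$ is the pair at the top and $w=xy$, then the pair at the bottom is
\begin{equation}\label{eqn:column}
x'=w^{r+1}yw^{-r-1},\qquad y'=w^rxw^{-r}.
\end{equation}
Since $x'y'=xy$, we may define
\[
g:=x'^{-1}x=y'y^{-1}.
\]

Place columns of lengths $p=2r_1+1$, $q=2r_2+1$ and $1$ from left to right, and use the subscripts $1,2,3$ for their elements. Join neighboring columns by one arc at the top and one at the bottom. The result is the pretzel tangle $T$. For $i=1,2$ these arcs impose the relations $y_ix_{i+1}=y_i'x_{i+1}'=1$, or equivalently $y_ix_{i+1}=1$ and $g_i=g_{i+1}$. The relations for $i=2$ eliminate $x_3$ and $y_3$, so the group of $T$ is
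\[
G=\langle x_1,y_1,x_2,y_2\mid y_1x_2=1,\ g_1=g_2\rangle .
\]
We write $g$ for $g_1=g_2$. The upper left, upper right, lower left and lower right ends of $T$ have the meridians
\begin{equation}\label{eqn:ends}
a=x_1,\qquad b=g^{-1}y_2^{-1},\qquad c=x_1g^{-1},\qquad d=y_2^{-1},
\end{equation}
respectively, and $ab=cd$. One strand of $T$ runs from $a$ to $d$, and the other from $b$ to $c$. Following them with the equation~\eqref{eqn:column}, we find
\begin{equation}\label{eqn:uv}
uau^{-1}=d,\quad vbv^{-1}=c,\qquad\text{where}\quad
u=w_2^{-r_2-1}w_1^{r_1},\quad v=w_1^{r_1+1}w_2^{-r_2}y_2^{-1}.
\end{equation}
In the free group of a column, the conjugating elements in \eqref{eqn:column} are unique up to powers of the conjugated generator. Hence $u$ and $v$ are the products of the over-arcs met by the two strands, up to powers of $a$ and $b$ on the right.

\begin{definition}
Arrange $n$ copies of $T$, indexed by $\Z/n$, around a circle, and join the lower ends of each copy to the upper ends of the next one without crossings. As $T$ exchanges left and right and $n$ is odd, the result is a knot. We denote it by $K(p,q,n)$.
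\end{definition}

One checkerboard graph of this diagram is an $n$-cycle with each edge replaced by three parallel paths of lengths $p,q,1$, and all its edges have the same sign. This graph is $2$-connected, and is neither a cycle nor the dual of a cycle. So the diagram is reduced, prime and alternating, and is not the standard diagram of a $(2,m)$-torus knot. A knot with such a diagram is hyperbolic \cite{Men,MT}.

For $K=K(p,q,n)$ the Wirtinger presentation shows that $\pi_K$ is obtained from copies $G^{(i)}$ of $G$, $i\in\Z/n$, by imposing
\[
c^{(i)}=a^{(i+1)},\qquad d^{(i)}=b^{(i+1)} .
\]
The knot passes through each copy of $T$ twice. With $\mu=a^{(0)}$ we thus have
\begin{equation}\label{eqn:longitude}
\lambda=v^{(2n-1)}u^{(2n-2)}\cdots v^{(1)}u^{(0)}\mu^{e}
\end{equation}
for some integer $e$.

\subsection{Symmetric representations}

\begin{definition}
A representation $\rho:G\to\SL$ is \emph{admissible} if the images of $x_1,y_1,x_2,y_2$ have a common trace and the pairs $(\rho(y_1),\rho(y_1'))$ and $(\rho(a),\rho(b))$ are irreducible.
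\end{definition}

Let $\rho$ be admissible. Since $ab=cd$, the facts (P2) and (P3) give $z\in\SL$, unique up to sign, such that
\begin{equation}\label{eqn:z}
z\rho(a)z^{-1}=\rho(c),\qquad z\rho(b)z^{-1}=\rho(d).
\end{equation}
We put
\[
F(\rho):=(\tr z)^2,\qquad h:=z^{-1}\rho(v)\,z^{-1}\rho(u),\qquad H(\rho):=\tr h .
\]
By the equations~\eqref{eqn:uv} and \eqref{eqn:z}, the matrix $h$ commutes with $\rho(a)$.

\begin{proposition}\label{prop:extend}
Let $\rho$ be admissible with $F(\rho)=4\cos^2(j\pi/n)$, where $n$ does not divide $j$. Then
\[
\widehat\rho\,(\alpha^{(i)}):=z^i\rho(\alpha)z^{-i},\qquad \alpha\in G,
\]
defines a representation of $\pi_K$ with $\widehat\rho(\mu)=\rho(a)$ and $\widehat\rho(\lambda)=h^n\rho(a)^e$.
\end{proposition}

\begin{proof}
Up to sign, $z$ has the distinct eigenvalues $\exp(\pm\sqrt{-1}\,j\pi/n)$. So $z^n=\pm I$, and the formula depends only on $i$ modulo $n$. The relations of $\pi_K$ follow from \eqref{eqn:z}. Moreover,
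\[
\widehat\rho\,(v^{(2i+1)}u^{(2i)})=z^{2i+2}\,h\,z^{-2i},
\]
so the product in \eqref{eqn:longitude} telescopes to $z^{2n}h^n\rho(a)^e=h^n\rho(a)^e$.
\end{proof}

\section{Deformations of a parabolic representation}\label{sec:deform}

In this section we construct admissible representations with a prescribed value of $F$ and with meridian trace tending to $2$.

\subsection{Representations of a column}

For $k=2r+1$ let $\varphi_k$ be the monic polynomial of degree $r$ satisfying
\[
\varphi_k(\omega+\omega^{-1})^2=\frac{\omega^k+2+\omega^{-k}}{\omega+2+\omega^{-1}} .
\]
Its roots are simple. They are the numbers $2-s$, where $s$ runs over the $r$ elements of
\[
\Sigma_k:=\{\,2+\zeta+\zeta^{-1}\mid\zeta^k=1,\ \zeta\neq1\,\}\subset(0,4).
\]

\begin{proposition}\label{prop:trace}
Let $x,y\in\SL$ with $\tr x=\tr y=X$ and $\tr xy=Y$. For a column of length $k$ we have
\begin{equation}\label{eqn:trace}
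\tr g=2+(X^2-2-Y)\,\varphi_k(Y)^2 .
\end{equation}
If $\varphi_k(Y)=0$, then $g=I$ and $w^k=-I$.
\end{proposition}

\begin{proof}
The trace of $g$ is a polynomial in $X$ and $Y$, and $\varphi_k(\pm2)\neq0$. So we may assume that $Y\neq\pm2$ and $w=\diag(\omega,\omega^{-1})$. Since $y^{-1}=w^{-1}x$, the equality $\tr y=\tr x$ gives $x_{11}=\omega x_{22}$. Hence $x_{11}x_{22}=X^2/(Y+2)$ and $x_{12}x_{21}=(X^2-2-Y)/(Y+2)$. Multiplying out $g=w^rxw^{-r-1}x$, we obtain
\[
g-I=\mat{(1+\omega^k)\,x_{12}x_{21}}{(1+\omega^k)\,x_{12}x_{22}}{(1+\omega^{-k})\,x_{11}x_{21}}{(1+\omega^{-k})\,x_{12}x_{21}} .
\]
This proves \eqref{eqn:trace}. The last statement follows because $\varphi_k(Y)=0$ means $\omega^k=-1$.
\end{proof}

\begin{proposition}\label{prop:column}
Let $s\in\Sigma_k$, and let $(x^0,y^0)$ be one of the pairs
\begin{equation}\label{eqn:base}
\left(\mat1s01,\ \mat10{-1}1\right),\qquad
\left(\mat1011,\ \mat1{-s}01\right).
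\end{equation}
There are $x,y\in\SL$ depending holomorphically on $(X,\nu)$ near $(2,1)$, and equal to $x^0,y^0$ at $(2,1)$, such that $g=\diag(\nu,\nu^{-1})$ and
\begin{equation}\label{eqn:diagonal}
x_{11}=y_{22}=\frac{X\nu}{1+\nu},\qquad x_{22}=y_{11}=\frac{X}{1+\nu}.
\end{equation}
\end{proposition}

\begin{proof}
The pair $(x^0,y^0)$ is irreducible and $\tr x^0y^0=2-s$. By (P2) it belongs to a holomorphic family $(x,y)$ with $\tr x=\tr y=X$ and $\tr xy=Y$, defined for $(X,Y)$ near $(2,2-s)$. Proposition~\ref{prop:trace} shows that $g=I$ along $Y=2-s$. As this root of $\varphi_k$ is simple, we can write
\[
g=I+\varphi_k(Y)N
\]
with $N$ holomorphic. From \eqref{eqn:trace} and $\det(g-I)=2-\tr g$ we get
\[
\tr N=(X^2-2-Y)\,\varphi_k(Y),\qquad \det N=-(X^2-2-Y).
\]
Thus $\tr N=0$ and $\det N=-s\neq0$ at the base point.

The matrices $gx^{-1}=x'^{-1}$ and $gy=y'$ have trace $X$, so $\tr(Nx^{-1})=\tr(Ny)=0$. At the base point these two equations say that the off-diagonal entries of $N$ vanish. So $N$ is diagonal there, with the distinct eigenvalues $\pm\sqrt s$. Conjugating the family by a holomorphic matrix that equals $I$ at the base point, we make $N$, and hence $g$, diagonal everywhere.

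The function $\nu:=g_{11}=1+\varphi_k(Y)N_{11}$ has non-zero $Y$-derivative at the base point, so $(X,\nu)$ are local coordinates. Finally, the equations $\tr(gx^{-1})=\tr x=X$ and $\tr(gy)=\tr y=X$ give \eqref{eqn:diagonal} for $\nu\neq1$, and then for $\nu=1$ by continuity.
\end{proof}

\subsection{Gluing columns}

We fix $s_1\in\Sigma_p$ and $s_2\in\Sigma_q$. They are distinct because $p$ and $q$ are coprime. Put
\begin{equation}\label{eqn:tau}
\Delta:=s_1-s_2\neq0,\qquad \tau:=\frac{(s_1+s_2)^2}{s_1s_2}>4 .
\end{equation}

Apply Proposition~\ref{prop:column} to the first column with $s_1$ and the first pair in \eqref{eqn:base}, and to the second column with $s_2$ and the second pair. Then $g_1=g_2$. Each column may still be conjugated by a diagonal matrix, without affecting $g$ or \eqref{eqn:diagonal}. We use this freedom to make the lower left entries of $y_1$ and $x_2$ identically $-1$ and $1$. Now $y_1^{-1}$ and $x_2$ have the same diagonal entries, the same non-zero lower left entry and the same determinant. Hence $y_1x_2=I$, and we obtain a holomorphic family of representations of $G$ with parameters $(X,\nu)$.

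In the rest of this section we denote an element of $G$ and its image by the same letter. The equations~\eqref{eqn:ends} and \eqref{eqn:diagonal} give
\begin{equation}\label{eqn:abcd}
a_{11}=d_{11}=b_{22}=c_{22}=\frac{X\nu}{1+\nu},\qquad
a_{22}=d_{22}=b_{11}=c_{11}=\frac{X}{1+\nu}.
\end{equation}
At the base point $(X,\nu)=(2,1)$ we have
\begin{equation}\label{eqn:limit}
a=c=\mat1{s_1}01,\qquad b=d=\mat1{s_2}01 .
\end{equation}

\subsection{Rescaling}

We approach the base point in a direction $\gamma\in\C\setminus\{0,\Delta^{-2}\}$ by setting, for small $\eta$,
\begin{equation}\label{eqn:eta}
\nu=1+\eta,\qquad X=\frac{1+\nu}{\sqrt\nu}\,\sqrt{1+\gamma s_1s_2\eta^2},
\end{equation}
where both square roots are close to $1$. By \eqref{eqn:abcd}, each $m\in\{a,b,c,d\}$ then satisfies
\begin{equation}\label{eqn:offdiag}
m_{12}m_{21}=\gamma s_1s_2\eta^2 .
\end{equation}
For $\eta\neq0$ let $R$ denote conjugation by $\diag(\eta,1)$. It multiplies the upper right entry of a matrix by $\eta$ and divides the lower left entry by $\eta$.

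\begin{proposition}\label{prop:uv}
The matrices $R(u)$ and $R(v)$ extend holomorphically to $\eta=0$. Their values there are $U$ and $U^{-1}$, where $U=\diag(\kappa,\kappa^{-1})$ and $\kappa^2=s_2/s_1$.
\end{proposition}

\begin{proof}
Compare the upper left entries of $ua=du$. Since $a_{11}=d_{11}$, we get $d_{12}u_{21}=u_{12}a_{21}$. By \eqref{eqn:limit} and \eqref{eqn:offdiag}, the entry $d_{12}$ is non-zero and $a_{21}$ is divisible by $\eta^2$. Hence $u_{21}$ is divisible by $\eta^2$. The same holds for $v_{21}$, because $vb=cv$ and $b_{11}=c_{11}$. Therefore $R(u)$ and $R(v)$ extend to $\eta=0$, and their values are the diagonal parts of the upper triangular matrices $u$ and $v$ at the base point.

At the base point $uau^{-1}=d$ gives $u_{11}^2=s_2/s_1$. There we also have $w_1^p=w_2^q=-I$ by Proposition~\ref{prop:trace}, so
\[
v\,y_2\,u=w_1^{r_1+1}w_2^{-q}w_1^{r_1}=I .
\]
As $y_2$ is upper triangular with ones on the diagonal, $v_{11}u_{11}=1$.
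\end{proof}

\begin{theorem}\label{thm:family}
There is a holomorphic family of representations $\rho_{\eta,f}:G\to\SL$, defined for $(\eta,f)$ in a neighborhood of $\{0\}\times(\C\setminus\{0,4\})$, with the following properties.
\begin{enumerate}
\item For $\eta\neq0$ the representation $\rho_{\eta,f}$ is admissible, $F(\rho_{\eta,f})=f$, and $\tr\rho_{\eta,f}(g)=2+\eta^2/(1+\eta)$.
\item As $\eta\to0$ with $f$ fixed,
\[
\tr\rho_{\eta,f}(a)\longrightarrow2,\qquad H(\rho_{\eta,f})\longrightarrow2-\tau\left(1-\frac f4\right).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We first use the parameters $(\eta,\gamma)$. For $m\in\{a,b,c,d\}$ put $\dot m:=\eta^{-1}\bigl(R(m)-\tfrac X2I\bigr)$. By the equations~\eqref{eqn:abcd}--\eqref{eqn:offdiag}, these four matrices extend holomorphically to $\eta=0$, where they become
\[
\dot a=\mat{\frac12}{s_1}{\gamma s_2}{-\frac12},\quad
\dot b=\mat{-\frac12}{s_2}{\gamma s_1}{\frac12},\quad
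\dot c=\mat{-\frac12}{s_1}{\gamma s_2}{\frac12},\quad
\dot d=\mat{\frac12}{s_2}{\gamma s_1}{-\frac12}.
\]
At $\eta=0$ we compute
\[
\det(\dot a\dot b-\dot b\dot a)=(s_1+s_2)^2\,\gamma\,(1-\gamma\Delta^2)\neq0 .
\]
Hence $(\dot a,\dot b)$ is irreducible for small $\eta$, and $(a,b)$ is irreducible for small $\eta\neq0$. The pair $(y_1,y_1')$ is irreducible for small $\eta\neq0$ by (P1), since $t=\tr g$ satisfies
\[
t-2=\frac{\eta^2}{1+\eta},\qquad t+2-X^2=-(t+2)\,\gamma s_1s_2\eta^2 .
\]
Thus the representation is admissible for small $\eta\neq0$.

Consider the linear system $Z\dot a=\dot cZ$, $Z\dot b=\dot dZ$. For $\eta\neq0$ it has the solution $R(z)$, with $z$ as in \eqref{eqn:z}. For $\eta=0$ a direct multiplication shows that it has the solution
\[
Z_0=\mat{\gamma\Delta}{1}{\gamma}{\gamma\Delta},\qquad \det Z_0=\gamma(\gamma\Delta^2-1)\neq0 .
\]
By (P3), we may choose $R(z)$ locally so that it extends holomorphically to $\eta=0$, with value $Z_0/\sqrt{\det Z_0}$. In particular, $F$ extends holomorphically to $\eta=0$, and
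\begin{equation}\label{eqn:F}
F\big|_{\eta=0}=\frac{4\gamma\Delta^2}{\gamma\Delta^2-1}.
\end{equation}

Proposition~\ref{prop:uv} shows that $H$ extends as well. At $\eta=0$ the matrix $R(z)^{-1}$ has two equal diagonal entries, whose square is $F/4$, and the product of its off-diagonal entries is $F/4-1$. Therefore
\begin{align*}
H\big|_{\eta=0}&=\tr\bigl(R(z)^{-1}\,U^{-1}R(z)^{-1}\,U\bigr)\\
&=\frac F2+\left(\frac F4-1\right)\left(\frac{s_1}{s_2}+\frac{s_2}{s_1}\right)
=2-\tau\left(1-\frac F4\right).
\end{align*}

The right-hand side of \eqref{eqn:F} maps $\C\setminus\{0,\Delta^{-2}\}$ biholomorphically onto $\C\setminus\{0,4\}$. By the implicit function theorem, the equation $F=f$ determines $\gamma$ as a holomorphic function of $(\eta,f)$ near $\{0\}\times(\C\setminus\{0,4\})$. This gives the required family.
\end{proof}

\section{Holes and the canonical component}\label{sec:holes}

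Let $\Theta(p,q)$ be the finite set of the numbers $\tau$ in \eqref{eqn:tau}, where $s_1\in\Sigma_p$ and $s_2\in\Sigma_q$. For $\tau\in\Theta(p,q)$ and an integer $j$ coprime to $n$, let $\ell=\ell(\tau,j,n)$ be a solution of
\begin{equation}\label{eqn:ell}
\ell+\ell^{-1}=2-\tau\sin^2\frac{j\pi}{n}.
\end{equation}

\begin{theorem}\label{thm:holes}
For every $\tau\in\Theta(p,q)$ and every $j$ coprime to $n$, the points $(1,\ell^{n})$ and $(1,\ell^{-n})$ are holes of $K(p,q,n)$. Moreover, $\ell^n+\ell^{-n}$ is not an algebraic integer.
\end{theorem}

\begin{theorem}\label{thm:canonical}
Fix $p$ and $q$. For every sufficiently large odd $n$ there is $j$ coprime to $n$ such that the holes
\[
\bigl(1,\ \ell(\tau,j,n)^{\pm n}\bigr),\qquad \tau\in\Theta(p,q),
\]
are distinct and lie on the canonical curve of $K(p,q,n)$. Their number is at least $(q-1)/2$.
\end{theorem}

An example and two remarks precede the proofs.

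\begin{example}
For $(p,q)=(3,5)$ we have $\Sigma_3=\{1\}$ and $\Sigma_5=\{(3\pm\sqrt5)/2\}$, so $\Theta(3,5)=\{5\}$. When $n=3$, the equation~\eqref{eqn:ell} gives
\[
\ell+\ell^{-1}=-\frac74,\qquad \ell^3+\ell^{-3}=-\frac{343}{64}+\frac{21}{4}=-\frac7{64}.
\]
Thus the $27$-crossing knot $K(3,5,3)$ has holes $(1,L)$ at the two roots of $64L^2+7L+64$.
\end{example}

\begin{remark}
Each hole $(1,L)$ in Theorem~\ref{thm:canonical} comes from an ideal point of $\Xcal_0(K)$ at which all peripheral traces are finite. This ideal point detects a closed essential surface \cite{CS}. Since $L$ is not a root of unity, the function $\tr^2(\mu^i\lambda^m)-4$ vanishes there for $m=0$ and for no other $m$. So the meridian, a cyclic slope, has a zero that no other slope shares. For a cyclic slope that is not a strict boundary slope, this is impossible \cite[Chapter~1]{CGLS}.
\end{remark}

\begin{remark}
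The proof of Theorem~\ref{thm:canonical} gives no explicit lower bound for $n$. In particular, we do not claim that the holes of $K(3,5,3)$ lie on its canonical curve. We also make no claim about holes with $M\neq\pm1$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:holes}}

Let $\mathrm{ord}$ be a valuation of $\overline\Q$ extending the $2$-adic one, with $\mathrm{ord}(2)=1$. Distinct roots of unity of odd order remain distinct in its residue field, which has characteristic $2$. So their sums and differences have valuation zero.

Write $s_i=2+\zeta_i+\zeta_i^{-1}$, and let $\xi=\exp(2\pi\sqrt{-1}\,j/n)$. The roots of unity $\zeta_1,\zeta_2,\xi$ have odd orders greater than one, and $\zeta_1\neq\zeta_2^{\pm1}$. Hence each of the numbers
\begin{gather*}
s_i=\zeta_i^{-1}(1+\zeta_i)^2,\qquad
s_1+s_2=4+\zeta_1^{-1}(\zeta_1+\zeta_2)(\zeta_1+\zeta_2^{-1}),\\
4\sin^2(j\pi/n)=(1-\xi)(1-\xi^{-1})
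\end{gather*}
has valuation zero. The equation~\eqref{eqn:ell} now gives $\mathrm{ord}(\ell+\ell^{-1})=-2$. Thus $\mathrm{ord}(\ell)=\pm2$ and $\mathrm{ord}(\ell^n+\ell^{-n})=-2n$. This proves the second statement, and shows that $\ell^n\neq\pm1$.

Put $f=4\cos^2(j\pi/n)$. It is neither $0$ nor $4$, because $n$ is odd and does not divide $j$. By Theorem~\ref{thm:family} and Proposition~\ref{prop:extend}, for small $\eta\neq0$ we have representations $\widehat\rho_{\eta,f}$ of $\pi_K$. Let $M_\eta$ and $\ell_\eta$ be the eigenvalues of $\rho_{\eta,f}(a)$ and $h$ on a common eigenvector. The corresponding eigenvalue pair of $\widehat\rho_{\eta,f}$ is
\[
(M_\eta,\ \ell_\eta^{\,n}M_\eta^{\,e}).
\]
Theorem~\ref{thm:family} gives $M_\eta\to1$ and $\ell_\eta+\ell_\eta^{-1}\to\ell+\ell^{-1}$. So along a sequence $\eta\to0$ the pair converges to $(1,\ell^n)$ or to $(1,\ell^{-n})$. Proposition~\ref{prop:criterion} completes the proof. \qed

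\subsection{Proof of Theorem \ref{thm:canonical}}

Let $W$ be the set of characters of admissible representations. It is a locally closed subvariety of the character variety of $G$, it does not depend on $n$, and it is non-empty by Theorem~\ref{thm:family}. By (P3), $F$ is a regular function on the admissible representations. It is invariant under conjugation and these representations are irreducible, so it descends to a regular function $F:W\to\C$.

\begin{claim}\label{claim:surface}
The variety $W$ is an irreducible surface.
\end{claim}

\begin{proof}
Let $S\subset\C^3$ be the surface
\[
(X^2-2-Y_1)\,\varphi_p(Y_1)^2-(X^2-2-Y_2)\,\varphi_q(Y_2)^2=0 .
\]
Give $X,Y_1,Y_2$ the weights $0,q,p$. The part of highest weight on the left is $Y_2^q-Y_1^p$, which is irreducible as $p$ and $q$ are coprime. In any factorization of the left-hand side, one factor therefore has a constant as its part of highest weight, and so is itself a constant. Hence $S$ is irreducible.

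Put $t=2+(X^2-2-Y_1)\varphi_p(Y_1)^2$, and let $S^+\subset S$ be the open set where $(t-2)(t+2-X^2)\neq0$. Let $W^+$ be defined like $W$, but without the condition on $(a,b)$. By Proposition~\ref{prop:trace} and (P1), the traces of $x_1,w_1,w_2$ define a morphism $\Pi:W^+\to S^+$.

Conversely, given a point of $S^+$, choose pairs $(x_1,y_1)$ and $(x_2,y_2)$ with the prescribed traces. The pairs $(y_1,y_1')$ and $(x_2^{-1},x_2'^{-1})$ are irreducible and have the same three traces. So we can make them equal by conjugating the second column, and this yields a representation of $G$. The pairs $(x_i,y_i)$ are irreducible, hence unique up to conjugation, and the conjugating matrix is unique up to a scalar. Thus $\Pi$ is bijective. By (P2) and (P3) all these choices can be made continuously near any point of $S^+$, so $\Pi$ is a homeomorphism in the Euclidean topology.

Some irreducible component of $W^+$ has a Zariski dense image in $S^+$. This image is constructible, hence dense in the Euclidean topology. It is also closed, since $\Pi$ is a homeomorphism. So the component is all of $W^+$. The claim follows because $W$ is a non-empty Zariski open subset of $W^+$.
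\end{proof}

\begin{claim}\label{claim:fiber}
For all but finitely many $f\in\C$, the fiber $F^{-1}(f)\subset W$ is an irreducible curve.
\end{claim}

\begin{proof}
The function $F$ is non-constant by Theorem~\ref{thm:family}, so every component of a fiber is a curve. Choose a smooth projective surface $\overline W$, sharing a dense Zariski open set $W'$ with $W$, on which $F$ extends to a morphism to $\mathbb P^1$. Consider its Stein factorization
\[
\overline W\xrightarrow{\ \psi\ }B\xrightarrow{\ \pi\ }\mathbb P^1 .
\]
Here $B$ is a smooth connected curve, $\pi$ is finite, and $\psi$ has connected fibers. All but finitely many fibers of $\psi$ are smooth, and hence irreducible \cite[III.10.7 and III.11.5]{Har}.

Choose a finite set $D\subset\mathbb P^1$ containing $0,4,\infty$ and the branch values of $\pi$, such that $F^{-1}(f)\setminus W'$ is finite for $f\notin D$. For such $f$ every component of $F^{-1}(f)$ meets $W'$. It therefore suffices to show that $\pi$ has degree one.

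Fix $s_1$ and $s_2$, and let $\chi_{\eta,f}$ be the character of the representation in Theorem~\ref{thm:family}. Given $f_0\notin D$, choose a neighborhood $V\subset\mathbb P^1\setminus D$ of $f_0$ and $\varepsilon>0$ such that $\chi_{\eta,f}\in W$ for $0<|\eta|<\varepsilon$ and $f\in V$. The function $\chi_{\eta,f}(g)=2+\eta^2/(1+\eta)$ takes each value at most twice. So for each $f\in V$ we have $\chi_{\eta,f}\in W'$ except at finitely many $\eta$. The remaining $\eta$ form a connected set, on which $\psi(\chi_{\eta,f})$ is continuous with values in the finite set $\pi^{-1}(f)$. Hence it is constant there. We call its value $\sigma(f)$; it does not depend on $V$ or $\varepsilon$.

Now fix $\eta_0$ with $0<|\eta_0|<\varepsilon$ and $\chi_{\eta_0,f_0}\in W'$. Then $\sigma(f)=\psi(\chi_{\eta_0,f})$ for $f$ near $f_0$, so $\sigma$ is continuous. It is a section of the connected covering $B\setminus\pi^{-1}(D)\to\mathbb P^1\setminus D$. Therefore $\pi$ has degree one.
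\end{proof}

Let $K=K(p,q,n)$, and let $\rho_{\mathrm{hyp}}:\pi_K\to\SL$ be the lift of the holonomy in which meridians have trace $2$.

\begin{claim}\label{claim:holonomy}
We have $\rho_{\mathrm{hyp}}=\widehat\rho$ for an admissible representation $\rho$ with $F(\rho)=4\cos^2(j\pi/n)$, where $j$ is coprime to $n$.
\end{claim}

\begin{proof}
Define $\rho(\alpha)=\rho_{\mathrm{hyp}}(\alpha^{(0)})$. For comparison, let $\rho_*$ be an admissible representation with $F(\rho_*)=4\cos^2(\pi/n)$, provided by Theorem~\ref{thm:family}, and let $z_*$ be its matrix from \eqref{eqn:z}.

Applying $\widehat\rho_*$, we see that neither $(a^{(0)},b^{(0)})$ nor $(y_1^{(0)},y_1'^{(0)})$ is a commuting pair in $\pi_K$. Since $\rho_{\mathrm{hyp}}$ is faithful, it sends each of them to a non-commuting pair of parabolic matrices. Such a pair is irreducible, so $\rho$ is admissible.

Let $\phi$ be the automorphism $\alpha^{(i)}\mapsto\alpha^{(i+1)}$ of $\pi_K$. It has order exactly $n$. Indeed, if $\phi^m$ is the identity, then $z_*^m$ commutes with an irreducible pair, so $z_*^m=\pm I$ and $n$ divides $m$.

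By Mostow--Prasad rigidity, $\phi$ is induced by conjugation by an isometry of $\mathbb H^3$. The holonomy group has trivial centralizer, so this isometry also has order $n$. It preserves orientation because $n$ is odd. Let $z\in\SL$ represent it. Then
\[
z\,\rho_{\mathrm{hyp}}(\alpha)\,z^{-1}=\pm\rho_{\mathrm{hyp}}(\phi(\alpha)),\qquad\alpha\in\pi_K .
\]
The sign is positive on meridians, as they have trace $2$, and hence on all of $\pi_K$. So $z$ satisfies \eqref{eqn:z} and $\rho_{\mathrm{hyp}}=\widehat\rho$. Finally, $z$ has order $n$ modulo $\pm I$, so $(\tr z)^2=4\cos^2(j\pi/n)$ with $j$ coprime to $n$.
\end{proof}

Let $j$ be given by Claim~\ref{claim:holonomy}, and put $f_n=4\cos^2(j\pi/n)$. The number $f_n$ determines $n$. By Claim~\ref{claim:fiber}, the curve $F^{-1}(f_n)$ is thus irreducible for all sufficiently large odd $n$.

By (P3) and Proposition~\ref{prop:extend}, the assignment $\rho\mapsto\widehat\rho$ induces a morphism from $F^{-1}(f_n)$ to the character variety of $\pi_K$. Its image is irreducible and contains the character of $\rho_{\mathrm{hyp}}$. It therefore lies in $\Xcal_0(K)$, the only component through this character. In particular, $\Xcal_0(K)$ contains the characters of the representations $\widehat\rho_{\eta,f_n}$ used in the proof of Theorem~\ref{thm:holes}, for every choice of $s_1$ and $s_2$. Proposition~\ref{prop:criterion} shows that all the holes $(1,\ell(\tau,j,n)^{\pm n})$ lie on $\Acal_0(K)$.

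It remains to count them. Every element of $\Theta(p,q)$ exceeds $4$, so we may assume that $\tau\cos^2(\pi/2n)>4$ for all $\tau\in\Theta(p,q)$. As $(n-1)/2$ is coprime to $n$, some automorphism $\theta$ of $\overline\Q$ sends $\sin^2(j\pi/n)$ to $\sin^2\bigl((n-1)\pi/2n\bigr)=\cos^2(\pi/2n)$. It permutes $\Sigma_p$ and $\Sigma_q$, and hence $\Theta(p,q)$. By \eqref{eqn:ell}, the numbers $\theta(\ell+\ell^{-1})$ are distinct for distinct $\tau$ and are less than $-2$. So the numbers $\theta(\ell)^{\pm1}$ are $2\,|\Theta(p,q)|$ distinct negative real numbers, and their $n$-th powers are distinct. Hence the holes are distinct.

Finally, for fixed $s_1$ each value of $\tau$ comes from at most two of the $(q-1)/2$ elements of $\Sigma_q$. Therefore $2\,|\Theta(p,q)|\geq(q-1)/2$. \qed

\end{document}
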